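\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newcommand\scp[1]{\left\langle#1\right\rangle}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\med}{med}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\begin{frontmatter}

\title{Smoothing effect and Null controllability for Ornstein--Uhlenbeck processes driven by subordinated Brownian noises: a sharp log--log criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

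\begin{abstract}
We consider a linear equation $dZ_t=AZ_t\,dt+B\,dW_{L_t}$ in a Hilbert space, where $W$ is a cylindrical Wiener process and $L$ is an $\alpha$--stable subordinator, $\alpha\in(0,1)$. The generator $A$ and the bounded operator $B$ are arbitrary, provided that the solution exists; in particular, $B$ may have rank one. We prove that the transition semigroup maps bounded Borel functions to smooth functions, with a derivative formula and gradient estimates, whenever the pair $(A,B)$ is null controllable in every time $\tau$ at a cost bounded by a nonincreasing function $\Phi(\tau)$ with $\int_0^1\log\log\Phi(\tau)\,d\tau<\infty$. Null controllability is necessary. The integral condition is sharp: for every $\Phi$ violating it we construct a system, with cost $O(\tau^{-1/2}\Phi(\tau))$, which is not strong Feller at any time. For analytic semigroups with a cost of power type, we determine the blow--up exponent of the gradient.
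\end{abstract}

\end{frontmatter}

\section{Introduction}
This paper is concerned with the regularizing properties of the Ornstein--Uhlenbeck (OU) processes $Z^x$ which solve
\begin{equation}\label{sde}
dZ^x_t=AZ^x_t\,dt+B\,dW_{L_t},\qquad Z^x_0=x\in H.
\end{equation}
Here $H$ and $U$ are real separable Hilbert spaces, $A$ generates a strongly continuous semigroup $S=(S(t))_{t\ge0}$ on $H$, and $B\colon U\to H$ is bounded and nonzero. The noise is a cylindrical Wiener process $W$ on $U$, run with an independent $\alpha$--stable subordinator $L$, $\alpha\in(0,1)$. We ask when the transition operators $R_t\phi(x)\coloneqq\E[\phi(Z^x_t)]$ turn a bounded Borel function $\phi$ into a continuous one (the strong Feller property), or into a differentiable one.

For Gaussian noise the answer is classical. The strong Feller property at time $t$ is equivalent to the null controllability of $y'=Ay+Bu$ in time $t$, and the gradient is governed by the cost $\cC(t)$ of the control \cite{DZ}; see \cite{GP,LX} for recent developments. Null controllability remains sufficient for L\'evy noises when it is provided by their Gaussian part \cite{RW}. In finite dimension it also yields densities for pure jump noises \cite{PZ09}.

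For pure jump noises in infinite dimension, the results we know of rely on a diagonal structure or on a nondegenerate noise. Priola and Zabczyk \cite{PZ} treat independent stable noises acting on the eigenvectors of $A$. Wang and Wang \cite{WW} treat subordinated noises with a boundedly invertible coefficient, and in \cite{WW13} they assume a lower bound on the L\'evy measure. Under a controllability assumption, Hausenblas and Razafimandimby \cite{HR} obtain the weaker, asymptotic strong Feller property. The closest work is that of Bondi \cite{Bondi}, who studies \eqref{sde} when $Ae_n=-\lambda_ne_n$ and $Be_n=\sigma_ne_n$ for an orthonormal basis $(e_n)_n$, with $\lambda_n,\sigma_n>0$. He assumes
\begin{equation}\label{bondi}
\sum_n\frac{\sigma_n^{2r}}{\lambda_n^{r/\alpha}}<\infty\ \text{ for some }r\in(0,\alpha),\qquad
C_t\coloneqq\sup_n\frac{e^{-\lambda_nt}}{\sigma_n}\left(\frac{2\alpha\lambda_n}{1-e^{-2\alpha\lambda_nt}}\right)^{\frac1{2\alpha}}<\infty\ \text{ for all }t>0.
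\end{equation}
His main result \cite[Theorem 7]{Bondi} states that $R_t\phi\in C^1_b(H)$, with gradient at most $c_\alpha C_t\norm\phi_\infty$, and gives a derivative formula for continuous $\phi$.

Our purpose is to remove the diagonal structure and to allow degenerate noises. Conditioning on $L$, as in \cite{Z,WW,Bondi}, gives a Gaussian problem, but the Gaussian criterion cannot simply be quoted. Indeed $L$ increases only by jumps, so the control must consist of impulses at random times, and the impulses placed at small jumps are expensive. We show that such controls exist if $\cC\le\Phi$ on $(0,1]$ for a nonincreasing function $\Phi$ with
\[
\int_0^1\log\log\Phi(\tau)\,d\tau<\infty .
\]
We also show that this condition cannot be relaxed, so that the Gaussian criterion is false for stable noises. The condition allows costs as large as $\exp\exp(\tau^{-\beta})$, $\beta<1$. It covers, for instance, heat equations forced on a subdomain, or by a single real stable process.

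The material is arranged as follows. Section \ref{sec1} introduces the process, together with a deterministic and a random control problem. In Section \ref{sec2} we derive the derivative formula (Theorem \ref{formula}) and the necessity of null controllability (Theorem \ref{nec}), and then prove the main result, Theorem \ref{main}. For analytic semigroups, Theorem \ref{analytic} gives a sharper bound, and Corollary \ref{corol} characterizes the gradient estimates of order $t^{-\gamma}$ with $\gamma<1$. Theorem \ref{diag} returns to the diagonal case: it contains \cite[Theorem 7]{Bondi} and shows that the condition $C_t<\infty$ is necessary. Sections \ref{sec1} and \ref{sec2} end with examples. Section \ref{sec3} proves the sharpness of the integral condition (Theorem \ref{sharp}).

Several ingredients are borrowed. Replacing a control by a random sample of it is Maurey's empirical method \cite{Pisier}. Correcting the error on a sequence of shrinking time intervals is in the spirit of Lebeau and Robbiano \cite{LR}. The integral condition has the form of the one in Levinson's theorem on analytic functions \cite{Lev}, and we exploit it by summing over level sets, as Domar does \cite{Domar}. The use of the reproducing kernel to sample polynomials is familiar from least squares approximation \cite{CDL}. The accuracy of the median as an estimator of the drift of a stable process is known in statistics \cite{Masuda}.

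\section{Stochastic Convolution and Control Problems}\label{sec1}
We normalize $L$ so that its jumps $\Delta L_s$ larger than $\rho$ arrive at rate $\rho^{-\alpha}$; any other normalization amounts to multiplying $B$ by a constant. For a Borel function $f\ge0$,
\begin{equation}\label{lap}
\E\exp\left\{-\int_0^tf\,dL\right\}=\exp\left\{-\Gamma(1-\alpha)\int_0^tf(s)^\alpha\,ds\right\}.
\end{equation}
Thus $\int_0^tf\,dL$ has the law of $(\int_0^tf^\alpha ds)^{1/\alpha}L_1$, and it is a.s.\ infinite if $\int_0^tf^\alpha ds=\infty$. Moreover $\E[L_1^{-1}]=\int_0^\infty e^{-\Gamma(1-\alpha)u^\alpha}du<\infty$. We write $\E^L$ for the conditional expectation given $L$, and we fix the notation
\[
p\coloneqq2\alpha,\qquad \kappa\coloneqq2^{-\alpha}\Gamma(1-\alpha),\qquad \vartheta\coloneqq\frac1{2\alpha}-\frac12 .
\]

\subsection{Stochastic Convolution}
Our standing assumption is
\begin{equation}\label{H1}\tag{i}
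\int_0^t\norm{S(s)B}_{HS}^{2\alpha}\,ds<\infty\quad\text{for every }t>0 .
\end{equation}
By \eqref{lap}, it says exactly that the random operators
\[
\cQ_t\coloneqq\int_0^tS(t-s)BB^*S(t-s)^*\,dL_s
\]
have a.s.\ finite trace. This is the known condition for the existence of an $H$--valued solution, see \cite{Riedle}. The mild solution of \eqref{sde} is
\[
Z^x_t\coloneqq S(t)x+\sum_{s\le t}S(t-s)B\left(W_{L_s}-W_{L_{s-}}\right).
\]
Given $L$, this is a series of independent Gaussian vectors converging in mean square, and $Z^x_t$ is Gaussian with mean $S(t)x$ and covariance $\cQ_t$. Hence
\begin{equation}\label{cf}
\E\, e^{i\scp{Z_t^x,\xi}}=e^{i\scp{S(t)x,\xi}-\kappa\psi_t(\xi)^p},\qquad
\psi_t(\xi)\coloneqq\left(\int_0^t\norm{B^*S(s)^*\xi}^p\,ds\right)^{1/p}.
\end{equation}
In particular, $R_{t+s}=R_tR_s$ on the space $\mathcal B_b(H)$ of bounded Borel functions. We measure the smoothing effect by
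\[
G(t)\coloneqq\sup\left\{\frac{|R_t\phi(x)-R_t\phi(y)|}{\norm{x-y}}:\ x\ne y,\ \norm\phi_\infty\le1\right\}\in[0,\infty].
\]
In the diagonal case, the first condition in \eqref{bondi} gives $\E[(\operatorname{tr}\cQ_t)^r]\le C\sum_n\sigma_n^{2r}\lambda_n^{-r/\alpha}<\infty$, so it implies \eqref{H1}.

\subsection{Deterministic and Random Controls}
A \emph{null control} for $h\in H$ in time $t$ is a function $u\in L^2(0,t;U)$ such that $S(t)h+\int_0^tS(t-s)Bu(s)\,ds=0$. The \emph{cost} $\cC(t)\in[0,\infty]$ is the least constant such that every $h$ has a null control with $\norm u_{L^2}\le\cC(t)\norm h$. It is finite if and only if every $h$ has a null control. By duality (see \cite[Appendix B]{DZ}), it is also the best constant in
\begin{equation}\label{obs}
\norm{S(t)^*\xi}^2\le\cC(t)^2\int_0^t\norm{B^*S(s)^*\xi}^2ds,\qquad\xi\in H.
\end{equation}

For a fixed path of $L$, we consider instead controls $v\in L^2((0,t],dL;U)$, and we set $\cL_tv\coloneqq\int_0^tS(t-s)Bv(s)\,dL_s$. Since $\cQ_t=\cL_t\cL_t^*$, for every $\eps>0$ we have
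\[
\cE^\eps_t(h)\coloneqq\min_v\left\{\int_0^t\norm v^2dL+\frac1\eps\norm{S(t)h+\cL_tv}^2\right\}=\scp{(\cQ_t+\eps)^{-1}S(t)h,S(t)h}.
\]
As $\eps\downarrow0$, this increases to a limit $\cE_t(h)$. By the spectral theorem, the limit is finite if and only if $S(t)h=\cQ_t^{1/2}w_h$ for some $w_h\perp\ker\cQ_t$, and then $\cE_t(h)=\norm{w_h}^2$. Define
\[
K_\eps(t)^2\coloneqq\sup_{\norm h\le1}\E\,\cE^\eps_t(h),\qquad K(t)^2\coloneqq\sup_{\norm h\le1}\E\,\cE_t(h).
\]
Then $K_\eps(t)\le\eps^{-1/2}\norm{S(t)}$, and $K_\eps(t)\uparrow K(t)$ by monotone convergence.

\begin{lemma}\label{concat}
Let $r,s,\eps>0$ and $h\in H$. Let $v$ be a control on $(0,r]$ depending measurably on $L|_{[0,r]}$, and put $y\coloneqq S(r)h+\cL_rv$. Then
\[
\E\,\cE^\eps_{r+s}(h)\le\E\int_0^r\norm v^2dL+K_\eps(s)^2\,\E\norm y^2 .
\]
\end{lemma}
\begin{proof}
Let $\tilde\cE^\eps_s$ be the quadratic form built from the subordinator $L_{r+\cdot}-L_r$, which is a copy of $L$ independent of $y$. Continuing $v$ with the minimizer for $\tilde\cE^\eps_s(y)$ gives $\cE^\eps_{r+s}(h)\le\int_0^r\norm v^2dL+\tilde\cE^\eps_s(y)$. It remains to take expectations.
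\end{proof}

We shall also use the following standard identities. If $\cN$ is a Poisson process of rate $\nu$ on $(0,\tau]$ and $f$ is a square integrable function with values in a Hilbert space, then
\begin{equation}\label{poisson}
\E\,\frac1\nu\sum_{s\in\cN}f(s)=\int_0^\tau f\,ds,\qquad
\E\norm{\frac1\nu\sum_{s\in\cN}f(s)-\int_0^\tau f\,ds}^2=\frac1\nu\int_0^\tau\norm f^2ds .
\end{equation}
The first one also holds for any Borel $f\ge0$.

\begin{example}\label{ex1}
Let $H=U$ be the space of square integrable functions with zero mean on the $d$--dimensional torus. Take $A=\Delta$ and $B=(-\Delta)^{-\eta/2}$, with $\eta\ge0$. As $s\downarrow0$, the quantity $\norm{S(s)B}_{HS}^2$ is of order $s^{\eta-d/2}$ if $\eta<d/2$, and it grows at most logarithmically otherwise. So \eqref{H1} holds if and only if $\eta>\frac d2-\frac1\alpha$. The first condition in \eqref{bondi} requires the stronger inequality $\eta>\frac{d}{2\alpha}-\frac1\alpha$.
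\end{example}

\section{Smoothing effect of the Transition Semigroup}\label{sec2}
Hypothesis \eqref{H1} is in force throughout this section. Derivatives are meant in the sense of Fr\'echet.

\subsection{Derivative formula and necessary conditions}
The first result is a conditional version of the usual Gaussian argument. It reduces the problem to an estimate of $K$.

\begin{theorem}\label{formula}
Let $t>0$ and suppose that $K(t)<\infty$. For every $h\in H$ the limit
\[
M_t(h)\coloneqq\lim_{\eps\downarrow0}\scp{(\cQ_t+\eps)^{-1}S(t)h,Z^0_t}
\]
exists in $L^2(\Prob)$. For every $\phi\in\mathcal B_b(H)$ we have $R_t\phi\in C^1_b(H)$ and
\begin{equation}\label{der}
\scp{\nabla R_t\phi(x),h}=\E\left[\phi(Z^x_t)M_t(h)\right],\qquad x,h\in H.
\end{equation}
Moreover $G(t)\le K(t)$. If $K(t)<\infty$ for all $t>0$, then $R_t\phi\in C_b^\infty(H)$ for all $t>0$.
\end{theorem}
\begin{proof}
Given $L$, the difference of the approximations with parameters $\eps$ and $\eps'$ is centered Gaussian, with variance
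\[
\norm{\left(\cQ_t(\cQ_t+\eps)^{-1}-\cQ_t(\cQ_t+\eps')^{-1}\right)w_h}^2\le\cE_t(h).
\]
This variance tends to zero as $\eps,\eps'\downarrow0$, so $M_t(h)$ exists by dominated convergence, and it is linear in $h$. Given $L$, the pair $(M_t(h),M_t(k))$ is centered Gaussian with covariance $\scp{w_h,w_k}$, and $M_t(h)$ is the Paley--Wiener functional of the shift $S(t)h$. The Cameron--Martin formula \cite[Chapter 2]{DZ} gives, for $\rho\in\mathbb R$,
\begin{align*}
\E^L\phi(Z^{x+\rho k}_t)&=\E^L\left[\phi(Z^x_t)\,e^{\rho M_t(k)-\rho^2\cE_t(k)/2}\right],\\
\E^L\left[\phi(Z^{x+\rho k}_t)M_t(h)\right]&=\E^L\left[\phi(Z^x_t)\left(M_t(h)-\rho\scp{w_h,w_k}\right)e^{\rho M_t(k)-\rho^2\cE_t(k)/2}\right].
\end{align*}
The derivatives at $\rho=0$ are $\E^L[\phi(Z^x_t)M_t(k)]$ and $\E^L[\phi(Z^x_t)(M_t(h)M_t(k)-\scp{w_h,w_k})]$. Their moduli are at most $\norm\phi_\infty\norm{w_k}$ and $\sqrt2\norm\phi_\infty\norm{w_h}\norm{w_k}$, respectively.

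Denote by $D(x)h$ the right--hand side of \eqref{der}. The computation above holds at every base point $x$, so we may integrate along segments and take expectations. We obtain
\[
R_t\phi(x+h)-R_t\phi(x)=\int_0^1D(x+\rho h)h\,d\rho,
\]
together with
\begin{equation}\label{c11}
\norm{D(x)}\le K(t)\norm\phi_\infty,\qquad\norm{D(x+k)-D(x)}\le\sqrt2\,K(t)^2\norm\phi_\infty\norm k .
\end{equation}
This proves the assertions at fixed $t$.

For the last one, suppose that $R_s$ maps $\mathcal B_b(H)$ into $C^n_b(H)$ for every $s>0$. With $s=t/2$ and $f=R_s\phi$, we have
\[
D^nR_t\phi(x)(h_1,\dots,h_n)=R_s\left[D^nf(\cdot)(S(s)h_1,\dots,S(s)h_n)\right](x).
\]
The function in brackets is bounded, uniformly over unit vectors $h_1,\dots,h_n$. By \eqref{c11}, the right--hand side has a bounded and Lipschitz derivative in $x$, with the same uniformity. Hence $R_t\phi\in C^{n+1}_b(H)$, and we conclude by induction.
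\end{proof}

\begin{theorem}\label{nec}
Let $t>0$. If $R_t$ is strong Feller, then there is a constant $C$ such that
\begin{equation}\label{pobs}
\norm{S(t)^*\xi}\le C\,\psi_t(\xi),\qquad\xi\in H,
\end{equation}
and $\cC(t)<\infty$. If $G(t)<\infty$, one can take $C=e^\kappa G(t)$. In all cases, $G(t)\ge e^{-\kappa}t^{-\vartheta}\cC(t)$.
\end{theorem}
\begin{proof}
If \eqref{pobs} fails for every $C$, there are vectors $\xi_n$ with $\psi_t(\xi_n)\le1$ and $\norm{S(t)^*\xi_n}\to\infty$. By the uniform boundedness principle, $|\scp{S(t)x,\xi_n}|\to\infty$ for some $x$, along a subsequence. Put $\xi_n'\coloneqq\xi_n/\scp{S(t)x,\xi_n}$. By \eqref{cf}, $\scp{Z^0_t,\xi'_n}\to0$ in probability, hence a.s.\ along a further subsequence. Along it, $\scp{Z^{\lambda x}_t,\xi_n'}\to\lambda$ a.s.\ for each $\lambda\in\mathbb R$. If $\phi$ is the indicator of $\{y:\scp{y,\xi'_n}\to0\}$, then $R_t\phi(\lambda x)=1_{\{\lambda=0\}}$. So $R_t$ is not strong Feller.

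Next, for $\phi=\sin\scp{\cdot,\xi}$, formula \eqref{cf} gives $\nabla R_t\phi(0)=e^{-\kappa\psi_t(\xi)^p}S(t)^*\xi$. Therefore $\norm{S(t)^*\xi}\le e^\kappa G(t)$ whenever $\psi_t(\xi)\le1$, and \eqref{pobs} follows by homogeneity. Finally, by H\"older's inequality, \eqref{pobs} implies \eqref{obs} with constant $Ct^\vartheta$.
\end{proof}

\subsection{General semigroups}
The key step is an interpolation inequality, obtained by sampling a null control at the large jumps of $L$.

\begin{lemma}\label{interp}
Let $\tau,s,\eps>0$ with $\cC(\tau)<\infty$, and let $b\ge\norm B\sup_{r\le\tau}\norm{S(r)}$. Then
\[
b\,K_\eps(\tau+s)\le\sqrt2\;b\,\cC(\tau)\,\big(b\,K_\eps(s)\big)^{1-\alpha}.
\]
\end{lemma}
\begin{proof}
Take $\norm h\le1$ and a Borel null control $u$ for $h$ in time $\tau$, with $\norm u_{L^2}\le\cC(\tau)$. For $\nu>0$, the set $\cN\coloneqq\{r\in(0,\tau]:\Delta L_r>\nu^{-1/\alpha}\}$ is a Poisson process of rate $\nu$. Define $v(r)\coloneqq u(r)/(\nu\Delta L_r)$ for $r\in\cN$, and $v\coloneqq0$ elsewhere. By \eqref{poisson},
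\[
\E\int_0^\tau\norm v^2dL=\E\sum_{r\in\cN}\frac{\norm{u(r)}^2}{\nu^2\Delta L_r}\le\nu^{1/\alpha-1}\cC(\tau)^2 .
\]
Since $u$ is a null control, the state reached at time $\tau$ is
\[
y=S(\tau)h+\cL_\tau v=\frac1\nu\sum_{r\in\cN}S(\tau-r)Bu(r)-\int_0^\tau S(\tau-r)Bu(r)\,dr .
\]
So $\E\norm y^2\le\nu^{-1}b^2\cC(\tau)^2$, again by \eqref{poisson}. Lemma \ref{concat} now gives
\[
K_\eps(\tau+s)^2\le\cC(\tau)^2\left(\nu^{1/\alpha-1}+\nu^{-1}b^2K_\eps(s)^2\right).
\]
We choose $\nu=(bK_\eps(s))^{2\alpha}$, or let $\nu\downarrow0$ if $K_\eps(s)=0$.
\end{proof}

We now introduce the hypothesis on the cost: there is a nonincreasing function $\Phi\colon(0,1]\to[e,\infty)$ such that
\begin{equation}\label{H2}\tag{ii}
\cC(\tau)\le\Phi(\tau)\quad\text{for }\tau\in(0,1],\qquad\int_0^1\log\log\Phi(\tau)\,d\tau<\infty .
\end{equation}
For any nonincreasing $\Phi\colon(0,1]\to[e,\infty)$ and any $q>1$, let $s_k$ be the Lebesgue measure of the set $\{\tau:\log\Phi(\tau)>q^k\}$. Then $\log\Phi>q^k$ on $(0,s_k)$ and $\log\Phi\le q^k$ on $(s_k,1]$. By Fubini's theorem,
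\begin{equation}\label{levels}
\sum_{k\ge0}s_k=\int_0^1\left\lceil\frac{\log\log\Phi(\tau)}{\log q}\right\rceil d\tau .
\end{equation}
The main theorem of the paper reads as follows.

\begin{theorem}\label{main}
Assume Hypotheses \eqref{H1} and \eqref{H2}. Then $K(t)<\infty$ for every $t>0$. For every $\phi\in\mathcal B_b(H)$, the function $R_t\phi$ belongs to $C^\infty_b(H)$ and its gradient is given by \eqref{der}. Moreover, with $b\coloneqq\norm B\sup_{s\le t}\norm{S(s)}$,
\begin{equation}\label{product}
e^{-\kappa}\,t^{-\vartheta}\,\cC(t)\le G(t)\le K(t)\le\frac{2^{1/(2\alpha)}}{b}\prod_{k=0}^\infty\max\left\{1,b\,\cC(\tau_k)\right\}^{(1-\alpha)^k}
\end{equation}
for every sequence of positive numbers $(\tau_k)_{k\geq0}$ with $\sum_k\tau_k\le t$.
\end{theorem}
\begin{proof}
We begin with the last inequality in \eqref{product}, assuming as we may that the product is finite. Put $t_n\coloneqq t-\sum_{k<n}\tau_k>0$. Applying Lemma \ref{interp} $n$ times, we get
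\[
b\,K_\eps(t)\le\big(b\,K_\eps(t_n)\big)^{(1-\alpha)^n}\prod_{k<n}\left(\sqrt2\max\{1,b\,\cC(\tau_k)\}\right)^{(1-\alpha)^k}.
\]
For fixed $\eps$ the numbers $K_\eps(t_n)$ are bounded, so the first factor on the right has upper limit at most $1$. We let $n\to\infty$, use $\sum_k(1-\alpha)^k=1/\alpha$, and then let $\eps\downarrow0$. This proves the inequality.

It remains to find a sequence for which the product is finite. Fix $q$ with $1<q<1/(1-\alpha)$. By \eqref{H2} and \eqref{levels}, $\sum_ks_k<\infty$. Hence, for $m$ large enough, the numbers $\tau_k\coloneqq s_{k+m}+2^{-k-m}$ have sum less than $\min\{t,1\}$. They satisfy $\cC(\tau_k)\le\exp(q^{k+m})$, and $\sum_k(1-\alpha)^kq^{k+m}<\infty$. Thus $K(t)<\infty$ for every $t>0$. The other assertions follow from Theorems \ref{formula} and \ref{nec}.
\end{proof}

\begin{rem}\label{rates}
Let $t\le1$ and $\beta>0$, and take $\tau_k=(1-\rho)\rho^kt$ in \eqref{product}, with $\rho\in(0,1)$ such that $\rho^\beta>1-\alpha$. If $\cC(\tau)\le C\tau^{-\beta}$ on $(0,1]$, we obtain $K(t)\le C't^{-\beta/\alpha}$. If $\cC(\tau)\le\exp(C\tau^{-\beta})$ on $(0,1]$, we obtain $K(t)\le\exp(C't^{-\beta})$.
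\end{rem}

\subsection{Analytic and diagonal semigroups}
When $S$ is analytic, the sampling error can be made exponentially small. The upper bound then has the same form as the lower one.

\begin{theorem}\label{analytic}
Assume Hypotheses \eqref{H1} and \eqref{H2}, and let $S$ be analytic. There is a constant $C$ such that
\[
e^{-\kappa}\,t^{-\vartheta}\,\cC(t)\le G(t)\le C\,t^{-\vartheta}\,\cC(t/2)\,\big[\log\left(2+K(t/4)\right)\big]^{2\vartheta},\qquad t\in(0,1].
\]
\end{theorem}
\begin{proof}
Only the upper bound needs a proof. Constants below do not depend on $t$, $d$ or $h$. Put $\tau\coloneqq t/2$ and $F(s)\coloneqq S(3t/4-s)B$ for $s\in[0,\tau]$. The map $z\mapsto S(tz)B$ is holomorphic and bounded, uniformly in $t\le1$, inside a fixed ellipse with foci $1/4$ and $3/4$. We apply Bernstein's estimate for Chebyshev expansions (\cite[Theorem 8.2]{Tref}; the proof is the same for operator--valued functions). It gives $\rho\in[\frac12,1)$ and, for every $d\ge1$, an operator--valued polynomial $F_d$ of degree at most $d$ such that $\sup_{[0,\tau]}\norm{F-F_d}\le C\rho^d$.

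Let $\mathcal P\subset L^2(0,\tau;U)$ be the space of $U$--valued polynomials of degree at most $d$, and let $k(\cdot,\cdot)$ be its scalar reproducing kernel. Expanding in Legendre polynomials shows that $k(s,s)\le(d+1)^2/\tau$. Set $\nu\coloneqq4(d+1)^2/\tau$. For $i=1,\dots,d$, the sets
\[
\cN_i\coloneqq\left\{s\in(0,\tau]:(i-1)\nu\le(\Delta L_s)^{-\alpha}<i\nu\right\}
\]
are independent Poisson processes of rate $\nu$.

Take $\norm h\le1$ and a null control $u$ for $h$ in time $\tau$, with $\norm u_{L^2}\le\cC(\tau)$. Let $u_0$ be the orthogonal projection of $u$ onto $\mathcal P$, and define recursively
\[
u_i\coloneqq u_{i-1}-\frac1\nu\sum_{s\in\cN_i}k(\cdot,s)\,u_{i-1}(s)\in\mathcal P .
\]
We apply \eqref{poisson} conditionally on $\cN_1,\dots,\cN_{i-1}$, noting that $\int_0^\tau k(\cdot,s)u_{i-1}(s)\,ds=u_{i-1}$. This gives
\[
\E\norm{u_i}_{L^2}^2=\frac1\nu\,\E\int_0^\tau k(s,s)\norm{u_{i-1}(s)}^2ds\le\frac14\,\E\norm{u_{i-1}}_{L^2}^2,\qquad\text{so}\qquad\E\norm{u_i}_{L^2}^2\le4^{-i}\cC(\tau)^2 .
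\]
Define $v(s)\coloneqq u_{i-1}(s)/(\nu\Delta L_s)$ for $s\in\cN_i$, and $v\coloneqq0$ on the rest of $(0,3t/4]$. Then
\[
\E\int_0^{3t/4}\norm v^2dL\le\sum_{i=1}^d\nu^{-1}(i\nu)^{1/\alpha}\,4^{1-i}\,\cC(\tau)^2\le C\nu^{2\vartheta}\cC(\tau)^2 .
\]

The state reached at time $3t/4$ is $y=\Lambda(F)$, where
\[
\Lambda(F)\coloneqq\frac1\nu\sum_{i=1}^d\sum_{s\in\cN_i}F(s)u_{i-1}(s)-\int_0^\tau Fu\,ds .
\]
By the reproducing property, $\Lambda(F_d)=\sum_{i}\int_0^\tau F_d(u_{i-1}-u_i)\,ds-\int_0^\tau F_du_0\,ds=-\int_0^\tau F_du_d\,ds$. Its norm in $L^2(\Prob;H)$ is at most $C2^{-d}\cC(\tau)$. On the other hand, \eqref{poisson} and $\nu^{-1}\le\tau\le\frac12$ give
\[
\E\Big(\frac1\nu\sum_{s\in\cN_i}\norm{u_{i-1}(s)}\Big)^2\le2\tau\,\E\norm{u_{i-1}}_{L^2}^2\le4^{1-i}\cC(\tau)^2 .
\]
Hence $\Lambda(F-F_d)$ has norm at most $C\rho^d\cC(\tau)$, and $\E\norm y^2\le C\rho^{2d}\cC(\tau)^2$. Lemma \ref{concat}, with $\eps\downarrow0$, yields
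\[
K(t)^2\le C\,\cC(t/2)^2\left[(d^2/t)^{2\vartheta}+\rho^{2d}K(t/4)^2\right].
\]
By Theorem \ref{main}, $K(t/4)<\infty$. We conclude by taking the least $d$ with $\rho^d(2+K(t/4))\le1$.
\end{proof}

An integrable singularity of $G$ at $t=0$ is what is needed to treat the Kolmogorov equation by a fixed point argument, as pointed out in \cite{Bondi}. We can now characterize when a power bound of this kind holds.

\begin{corollary}\label{corol}
Assume \eqref{H1}, and let $S$ be analytic. If $\cC(t)\le Ct^{-\beta}$ on $(0,1]$ for some $\beta>0$, then
\[
G(t)\le C'\,t^{-\beta-\vartheta}\left[\log(2/t)\right]^{2\vartheta},\qquad t\in(0,1].
\]
Conversely, if $G(t)\le Ct^{-\gamma}$ on $(0,1]$, then $\cC(t)\le C't^{-(\gamma-\vartheta)}$ there. In particular, the latter bound on $G$ holds for some $\gamma<1$ if and only if the former bound on $\cC$ holds for some $\beta<\frac32-\frac1{2\alpha}$.
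\end{corollary}
\begin{proof}
Combine Theorem \ref{analytic} with Remark \ref{rates} for the first statement, and use Theorem \ref{nec} for the second.
\end{proof}

In the diagonal case $K$ can be computed exactly, and no growth condition is needed.

\begin{theorem}\label{diag}
Assume \eqref{H1}. Let $U=H$, $Ae_n=-\lambda_ne_n$ and $Be_n=\sigma_ne_n$, where $(e_n)_n$ is an orthonormal basis and $\lambda_n,\sigma_n>0$. Let $C_t$ be the supremum in \eqref{bondi}. For each $t>0$, the operator $R_t$ is strong Feller if and only if $C_t<\infty$, and
\[
e^{-\kappa}C_t\le G(t)\le K(t)=\E[L_1^{-1}]^{1/2}\,C_t .
\]
If $C_t<\infty$, then \eqref{der} holds for every $\phi\in\mathcal B_b(H)$, with
\[
M_t(h)=\sum_n\frac{e^{-\lambda_nt}\scp{h,e_n}\scp{Z_t^0,e_n}}{\sigma_n^2\int_0^te^{-2\lambda_n(t-s)}dL_s}\qquad\text{in }L^2(\Prob).
\]
If $C_t<\infty$ for all $t>0$, then $R_t\phi\in C^\infty_b(H)$ for all $t>0$.
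\end{theorem}
\begin{proof}
A direct computation gives $C_t=\sup_ne^{-\lambda_nt}/\psi_t(e_n)$. Necessity and the lower bound therefore follow from \eqref{pobs} with $\xi=e_n$. The operator $\cQ_t$ is diagonal, with eigenvalues $\sigma_n^2\int_0^te^{-2\lambda_n(t-s)}dL_s$. By \eqref{lap}, the $n$th eigenvalue has the law of $\psi_t(e_n)^2L_1$. Hence
\[
\E\,\cE_t(h)=\E[L_1^{-1}]\sum_n\frac{e^{-2\lambda_nt}}{\psi_t(e_n)^2}\scp{h,e_n}^2,
\]
which gives the value of $K(t)$. Theorem \ref{formula} yields the rest. The series for $M_t(h)$ is clear for finite combinations of the $e_n$, and it extends to all $h$ by continuity.
\end{proof}

\begin{example}\label{ex2}
We consider three heat equations. The last two are not diagonal, and their noise is degenerate.
\begin{itemize}
\item In the setting of Example \ref{ex1}, with \eqref{H1} in force, Theorem \ref{diag} gives $G(t)\asymp t^{-\eta/2-1/(2\alpha)}$ for $t\le1$. So the process exists and $G$ is integrable at $0$ if and only if $\frac d2-\frac1\alpha<\eta<2-\frac1\alpha$. Such an $\eta\ge0$ can be found for every $\alpha>\frac12$ and $d\le3$. For $d=3$, the hypotheses of \cite{Bondi} require $\alpha>\frac34$.

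\item Let $A$ be the Dirichlet Laplacian on a smooth, bounded, connected domain $\mathcal O\subset\mathbb R^d$, with $d<2/\alpha$. Let $B$ be the multiplication by the indicator of a nonempty open set $\mathcal O_0\subset\mathcal O$ which is not dense in $\mathcal O$. Since $\norm{S(s)B}^2_{HS}\le Cs^{-d/2}$, Hypothesis \eqref{H1} holds. For small $t$ one has $e^{c/t}\le\cC(t)\le e^{C/t}$; see \cite{Miller} for the lower bound and \cite{FZ} for the upper one. By Theorem \ref{main} and Remark \ref{rates}, $R_t$ maps $\mathcal B_b(H)$ into $C_b^\infty(H)$, and $\log G(t)\asymp1/t$ as $t\downarrow0$.

\item Let $A$ be the Dirichlet Laplacian on $(0,\pi)$, $U=\mathbb R$ and $Bu=uf$. Suppose that $f\in L^2(0,\pi)$ has sine coefficients with $|f_n|\ge ce^{-Cn}$, as is the case for $f(r)=r$. The equation is now forced by a single real, symmetric, $2\alpha$--stable process, and \eqref{H1} is obvious. By \cite[Theorem 1.5]{BBGO}, for small $t$ the functions $e^{-n^2s}$ have a biorthogonal family $(q_n)_n$ in $L^2(0,t)$ with $\norm{q_n}_{L^2}\le C\exp(Cn+C/t+n^2t/2)$. If $h$ has sine coefficients $h_n$, then $u(s)=-\sum_nh_nf_n^{-1}e^{-n^2t}q_n(t-s)$ is a null control for $h$, whence $\cC(t)\le e^{C'/t}$. So $R_t$ maps $\mathcal B_b(H)$ into $C^\infty_b(H)$ for all $t>0$, and $G(t)\le e^{C''/t}$ for $t\le1$. The strong Feller property for the Brownian version of this equation is studied in \cite{LX}.
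\end{itemize}
\end{example}

\section{Sharpness of the Integral Condition}\label{sec3}
We now construct null controllable systems without any smoothing effect. The mechanism is that the zeroth Fourier coefficient of a stable noise can be predicted from the other ones, which is impossible for Gaussian white noise.

\subsection{Prediction of a Fourier coefficient}
Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with its normalized measure, and $\chi_l(\theta)\coloneqq e^{il\theta}$. Let $\zeta$ be a real random variable with characteristic function $e^{-|u|^p}$. A \emph{stable noise of size $\sigma$} is a complex--linear map $X$, from bounded Borel functions on $\mathbb T$ to complex random variables, with the following two properties.
\begin{itemize}
\item The variables $X(f_1),\dots,X(f_N)$ are independent whenever $f_if_j=0$ for all $i\ne j$.
\item Each of $\operatorname{Re}X(f)$ and $\operatorname{Im}X(f)$ has the law of $\sigma'\zeta$, for some $0\le\sigma'\le\sigma\norm f_{L^p}$.
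\end{itemize}

\begin{lemma}\label{predict}
There are $a\ge1$ and $\eta_0\in(0,1)$, depending only on $\alpha$, with the following property. For each $\eta\in(0,\eta_0]$ there are an integer $d\ge1$, with $4d\le\eta^{-a}$, and a map $\Psi\colon\mathbb C^{2d}\to\mathbb C$, which is $3d$--Lipschitz for the maximum norm, such that every stable noise $X$ of size $\eta^{-2}$ satisfies
\[
\Prob\left(\left|X(1)-\Psi\big((X(\chi_l))_{0<|l|\le d}\big)\right|>\eta\right)\le\eta .
\]
\end{lemma}
\begin{proof}
Let $N$ be the least odd integer with $N\ge\eta^{-a_1}$, where $a_1\coloneqq\max\{1,7p/(2-p)\}$. Split $\mathbb T$ into $N$ equal arcs $I_1,\dots,I_N$. The Fourier coefficients $c_{r,l}$ of $1_{I_r}$ satisfy $|c_{r,l}|\le\min\{1/N,1/(\pi|l|)\}$. Therefore
\[
1_{I_r}=\frac1N+\sum_{0<|l|\le d}c_{r,l}\chi_l+f_r,\qquad\norm{f_r}_{L^p}\le\norm{f_r}_{L^2}\le d^{-1/2}.
\]
Define
\[
\Psi(z)\coloneqq-N\med_{1\le r\le N}\sum_{0<|l|\le d}c_{r,l}z_l,
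\]
where the median is taken separately for the real and the imaginary parts. The Lipschitz constant of $\Psi$ is at most $2\sqrt2\,d\le3d$. With $V_r\coloneqq X(1_{I_r})$, we have
\[
X(1)-\Psi\big((X(\chi_l))_l\big)=N\med_r\big(V_r-X(f_r)\big).
\]
It is thus enough to show that, with probability at least $1-\eta$, the real and imaginary parts of $\med_rV_r$ and of all the $X(f_r)$ have modulus at most $u\coloneqq\eta/(4N)$.

The variables $V_r$ are independent. As $\zeta$ has a continuous and positive density, there is $c>0$ such that
\[
\Prob(\operatorname{Re}V_r>u)\le\Prob\left(\zeta>u\,\eta^2N^{1/p}\right)\le\frac12-c\min\left\{1,\eta^3N^{1/p-1}\right\}.
\]
By Hoeffding's inequality and the choice of $N$,
\[
\Prob\left(\med_r\operatorname{Re}V_r>u\right)\le\exp\left(-2c^2\min\{N,\eta^6N^{2/p-1}\}\right)\le e^{-2c^2/\eta}.
\]
The same bound holds for $-\operatorname{Re}V_r$ and for $\pm\operatorname{Im}V_r$. Next, $\Prob(|\zeta|>w)\le Cw^{-p}$. So the probability that some $X(f_r)$ has real or imaginary part of modulus greater than $u$ is at most $2CN(4N\eta^{-3}d^{-1/2})^p$. For small $\eta$, this is at most $\eta/2$ if $d=\lceil\eta^{-a_2}\rceil$, with $a_2=a_2(\alpha)$ large enough. The lemma follows, with $a=a_2+1$.
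\end{proof}

\subsection{The counterexample}
\begin{theorem}\label{sharp}
Let $\alpha\in(0,1)$, and let $\Phi\colon(0,1]\to[e,\infty)$ be nonincreasing with $\int_0^1\log\log\Phi\,d\tau=\infty$. Then there are spaces $H$ and $U$, a contraction semigroup $S$, a Hilbert--Schmidt operator $B$, a constant $C$ and a point $x\in H$ such that
\begin{equation}\label{costbound}
\cC(\tau)\le C\tau^{-1/2}\Phi(\tau),\qquad\tau\in(0,1],
\end{equation}
and such that, for every $t>0$, the laws of $Z^{\lambda x}_t$, $\lambda\in\mathbb R$, are pairwise singular. In particular, \eqref{H1} holds, and no $R_t$ is strong Feller.
\end{theorem}
\begin{proof}
The system will be an orthogonal sum of finite--dimensional blocks, all driven by the same subordinator. Complex spaces are regarded as real Hilbert spaces.

\smallskip
\emph{Step 1: parameters.} Take $a$ and $\eta_0$ from Lemma \ref{predict}. Fix an integer $q\ge2a+1$ and put $\ell_j\coloneqq q^j$. With $s_j$ as in \eqref{levels}, set $\tau_j\coloneqq s_{j+2}/16$. The sequence $(\tau_j)_j$ is nonincreasing and has infinite sum, so its terms are positive. Moreover,
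\begin{equation}\label{tauj}
\Phi(\tau)\ge e^{\ell_{j+2}}\qquad\text{if }\tau<16\tau_j .
\end{equation}
Choose $n_0\ge1$ with $e^{-\ell_{n_0}}\le\eta_0$. For $j\ge n_0$, let $d_j$ and $\Psi_j$ be given by Lemma \ref{predict} with $\eta=e^{-\ell_j}$. Since $\sum_{i<j}\ell_i\le\ell_j/(q-1)$,
\begin{equation}\label{prod}
\prod_{n_0\le i<j}(1+3d_i)\le\prod_{n_0\le i<j}e^{a\ell_i}\le e^{\ell_j/2}.
\end{equation}

\smallskip
\emph{Step 2: the blocks.} Fix $n\ge n_0$; we mostly omit it from the notation. The block has \emph{levels} $j=n,\dots,J$, and level $j$ consists of $\ell_{j+2}$ \emph{sites}. We number the sites $m=1,\dots,m^*$ in order of increasing level, and we denote by $j(m)$ the level of $m$.

Consider the Markov chain which jumps from $m$ to $m+1$ at rate $\mu_m\coloneqq\ell_{j(m)+2}/\tau_{j(m)}$, and which is killed when it leaves $m^*$. Let $P_t(m,m')$ be its transition matrix, and let $\varrho_m(t)\coloneqq\sum_{m'}P_t(m,m')\le1$ be the survival probability. The time $T_j$ needed to cross level $j$ has mean $\tau_j$ and variance $\tau_j^2/\ell_{j+2}$. The means have infinite sum and the variances have finite sum. By Chebyshev's inequality, we can therefore choose $J$ so large that
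\begin{equation}\label{survive}
\varrho_1(n)\ge1-1/n .
\end{equation}

Define integers $D_j$ by $D_{n-1}=0$ and $2D_j+1=(2D_{j-1}+1)(2d_j+1)$. By \eqref{prod}, $2D_{j-1}+1\le e^{\ell_j/2}$, and so $2D_j+1\le e^{(a+1/2)\ell_j}$. Let $H_n$ be the space of complex arrays $z=(z_{m,k})$, with $1\le m\le m^*$ and $|k|\le D_{j(m)}$, normed by
\[
\norm z^2\coloneqq\sum_{m,k}e^{-2\ell_{j(m)+1}}|z_{m,k}|^2 .
\]
Entries with other indices are taken to be zero. For a parameter $\omega\ge2\pi$, to be fixed in Step 4, put
\[
(S_n(t)z)_{m',k}\coloneqq e^{ik\omega t}\sum_mP_t(m,m')\,z_{m,k}.
\]
Since the chain only moves upwards, this is a semigroup on $H_n$. It is contractive. Indeed, in the orthonormal coordinates $w_{m,k}=e^{-\ell_{j(m)+1}}z_{m,k}$, its generator $A_n$ satisfies
\[
\scp{A_nz,z}\le\sum_{m,k}\left(-\mu_m|w_{m,k}|^2+\mu_{m-1}|w_{m-1,k}|\,|w_{m,k}|\right)\le0,
\]
because $\mu_m$ is nondecreasing in $m$.

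Define $B'_n\colon\mathbb C^{m^*}\to H_n$ by $(B_n'u)_{m,k}\coloneqq e^{\ell_{j(m)}}u_m$. As $q\ge2a+1$,
\begin{equation}\label{HS}
\norm{B_n'}_{HS}^2=2\sum_{j=n}^J\ell_{j+2}(2D_j+1)\,e^{2\ell_j-2\ell_{j+1}}\le2\sum_{j\ge n}\ell_{j+2}\,e^{-\ell_j}.
\end{equation}
Finally, let $U_n\coloneqq\mathbb C^{m^*}\oplus H_n$ and $B_n(u,z)\coloneqq B'_nu+\eps_nz$, where $\eps_n$ is fixed in the next step.

\smallskip
\emph{Step 3: a test function.} For $z\in H_n$, set $y^J_k\coloneqq\sum_mz_{m,k}$ for $|k|\le D_J$. For $j=J,\dots,n$ and $|k|\le D_{j-1}$, define
\[
y^{j-1}_k\coloneqq y^j_k-\Psi_j\Big(\big(y^j_{k+l(2D_{j-1}+1)}\big)_{0<|l|\le d_j}\Big).
\]
The indices $k'=k+l(2D_{j-1}+1)$ used here satisfy $D_{j-1}<|k'|\le D_j$. The function $F_n(z)\coloneqq y^{n-1}_0$ is Lipschitz and does not depend on $\omega$. We choose $\eps_n>0$ so that
\begin{equation}\label{epsn}
\eps_n^2\left(1+\operatorname{Lip}(F_n)^2\right)\dim_{\mathbb R}H_n\le2^{-n}.
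\end{equation}

\smallskip
\emph{Step 4: the cost.} We claim that, for $\tau\in(0,1]$ and $r\ge\tau/2$,
\begin{equation}\label{matrix}
\sum_{m,m'}e^{\ell_{j(m)+1}}P_r(m,m')\,e^{-\ell_{j(m')}}\le C_0\Phi(\tau),\qquad C_0\coloneqq3\sum_{i\ge0}\ell_{i+2}\,e^{\ell_{i+1}-\ell_{i+2}}<\infty .
\end{equation}
Fix a site $m$ of level $i$. The terms with $j(m')\ge i+2$ contribute at most $e^{\ell_{i+1}-\ell_{i+2}}$. The other terms contribute at most $e^{\ell_{i+1}}\theta$, where $\theta$ is the probability that the chain started at $m$ is in level $i$ or $i+1$ at time $r$.

If $\tau<16\tau_i$, then $\theta\le1\le\Phi(\tau)e^{-\ell_{i+2}}$ by \eqref{tauj}. Otherwise $r\ge8\tau_i$, and the chain has to spend a time at least $4\tau_i$ in one of the two levels. Since $\E\exp(\ell_{j+2}T_j/(2\tau_j))=2^{\ell_{j+2}}$, we have $\Prob(T_j\ge4\tau_j)\le e^{-\ell_{j+2}}$. Hence $\theta\le2e^{-\ell_{i+2}}$ in this case. In both cases the sum over $m'$ is at most $3\Phi(\tau)e^{\ell_{i+1}-\ell_{i+2}}$. Summing over $m$ proves \eqref{matrix}.

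For $\xi\in H_n$ and admissible pairs $(m,k)$, put $g_{m,k}(s)\coloneqq\sum_{m'}P_s(m,m')e^{-2\ell_{j(m')+1}}\xi_{m',k}$. Computing the adjoints gives
\[
\norm{S_n(s)^*\xi}^2=\sum_{m,k}e^{2\ell_{j(m)+1}}|g_{m,k}(s)|^2,\qquad
\norm{B_n'^*S_n(s)^*\xi}^2=\sum_me^{2\ell_{j(m)}}\Big|\sum_ke^{-ik\omega s}g_{m,k}(s)\Big|^2 .
\]
Let $O_s(\xi)\coloneqq\sum_{m,k}e^{2\ell_{j(m)}}|g_{m,k}(s)|^2$ be the diagonal part of the last expression. It does not depend on $\omega$. The left--hand side of \eqref{matrix} bounds the operator norm of the matrix with those entries, and of all its submatrices. Writing $P_\tau=P_{\tau-s}P_s$ for $s\le\tau/2$, we get $\norm{S_n(\tau)^*\xi}^2\le C_0^2\Phi(\tau)^2O_s(\xi)$. Therefore
\begin{equation}\label{averaged}
\norm{S_n(\tau)^*\xi}^2\le\frac{2C_0^2\,\Phi(\tau)^2}{\tau}\int_0^{\tau/2}O_s(\xi)\,ds .
\end{equation}

Let $\cC_n$ be the cost of the block. As $\Phi$ is unbounded, there is $\tau^*\in(0,1)$ with $\Phi(\tau^*)\ge1/\eps_n$. For $\tau\le\tau^*$, contractivity and the term $\eps_nz$ in $B_n$ give
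\[
\cC_n(\tau)\le\eps_n^{-1}\tau^{-1/2}\le\tau^{-1/2}\Phi(\tau),
\]
whatever the value of $\omega$. For $\tau\in[\tau^*,1]$, the integral in \eqref{averaged} is at least $c_n\norm\xi^2$, with $c_n>0$. An integration by parts in the off--diagonal terms shows that it differs from $\int_0^{\tau/2}\norm{B_n'^*S_n(s)^*\xi}^2ds$ by at most $c_n'\norm\xi^2/\omega$. The constants $c_n$ and $c'_n$ do not depend on $\omega$ or $\tau$. We fix $\omega\ge\max\{2\pi,2c_n'/c_n\}$. Then \eqref{averaged} yields $\cC_n(\tau)\le2C_0\tau^{-1/2}\Phi(\tau)$ on $[\tau^*,1]$.

Now let $H$, $U$, $S$ and $B$ be the orthogonal sums of the blocks with $n\ge n_0$. Then $S$ is a strongly continuous contraction semigroup. The operator $B$ is Hilbert--Schmidt by \eqref{HS} and \eqref{epsn}. Summing the inequalities \eqref{obs} over the blocks proves \eqref{costbound}.

\smallskip
\emph{Step 5: singularity.} Let $x_n\in H_n$ have entry $1$ at $(m,k)=(1,0)$ and $0$ elsewhere. As $\norm{x_n}=e^{-\ell_{n+1}}$, the vector $x\coloneqq\sum_nx_n$ belongs to $H$. Fix $t>0$ and $\lambda\in\mathbb R$, and let $Z^{(n)}$ be the component of $Z^{\lambda x}_t$ in $H_n$. We shall prove that
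\begin{equation}\label{goal}
F_n(Z^{(n)})\to\lambda\qquad\text{a.s., as }n\to\infty.
\end{equation}
This shows that the laws in question are carried by disjoint Borel sets. It also shows that $R_t$ is not strong Feller, as in the proof of Theorem \ref{nec}.

Let $z^{(n)}$ be $Z^{(n)}$ without the contribution of the noise multiplied by $\eps_n$. By contractivity and \eqref{epsn}, $\E^L|F_n(Z^{(n)})-F_n(z^{(n)})|^2\le2^{-n}L_t$. So it is enough to prove \eqref{goal} for $z^{(n)}$.

Let $\beta^1,\dots,\beta^{m^*}$ be the complex Brownian motions on which $B_n'$ acts. For bounded Borel $f$ on $\mathbb T$, set
\[
X_j(f)\coloneqq e^{\ell_j}\sum_{m:\,j(m)=j}\int_0^t\varrho_m(t-s)\,f(\omega(t-s))\,d\beta^m_{L_s}.
\]
Given $L$, the real and imaginary parts of $X_j(f)$ are centered Gaussian variables, with variance
\[
e^{2\ell_j}\int_0^t\sum_{m:\,j(m)=j}\varrho_m(t-s)^2\,|f(\omega(t-s))|^2\,dL_s .
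\]
Functions with disjoint supports involve disjoint sets of times, and so they give independent variables. Since $\omega\ge2\pi$, we have $\int_0^t|f(\omega s)|^pds\le(t+1)\norm f_{L^p}^p$. By \eqref{lap}, $X_j$ is a stable noise of size $(\kappa(t+1))^{1/p}\ell_{j+2}^{1/2}e^{\ell_j}$. This is at most $e^{2\ell_j}$ for all $j\ge n$, once $n$ is large in terms of $t$.

For each $k$, the map $f\mapsto X_j\big(\chi_k\,f((2D_{j-1}+1)\,\cdot)\big)$ is a stable noise of the same size. We apply Lemma \ref{predict} to it, for all $j=n,\dots,J$ and $|k|\le D_{j-1}$. Outside an event of probability at most
\[
\sum_{j=n}^J(2D_{j-1}+1)e^{-\ell_j}\le\delta_n\coloneqq\sum_{j\ge n}e^{-\ell_j/2},
\]
we have, for all these $j$ and $k$,
\begin{equation}\label{good}
\left|X_j(\chi_k)-\Psi_j\Big(\big(X_j(\chi_{k+l(2D_{j-1}+1)})\big)_{0<|l|\le d_j}\Big)\right|\le e^{-\ell_j}.
\end{equation}

For $n-1\le j\le J$ and $|k|\le D_j$, put
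\[
Y^j_k\coloneqq\lambda\varrho_1(t)1_{\{k=0\}}+\sum_{n\le i\le j:\ |k|\le D_i}X_i(\chi_k).
\]
Let $y^j_k$ be the numbers computed from $z^{(n)}$ in Step 3, and let $\Delta_j\coloneqq\max_{|k|\le D_j}|y^j_k-Y^j_k|$. The definitions of $S_n$ and $B_n'$ give $y^J_k=Y^J_k$, that is, $\Delta_J=0$. Moreover,
\[
Y^{j-1}_k=Y^j_k-X_j(\chi_k)\quad\text{if }|k|\le D_{j-1},\qquad Y^j_k=X_j(\chi_k)\quad\text{if }D_{j-1}<|k|\le D_j .
\]
Hence \eqref{good} implies $\Delta_{j-1}\le(1+3d_j)\Delta_j+e^{-\ell_j}$. By \eqref{prod},
\[
\left|F_n(z^{(n)})-\lambda\varrho_1(t)\right|=\Delta_{n-1}\le\sum_{j=n}^Je^{-\ell_j}\prod_{n\le i<j}(1+3d_i)\le\delta_n .
\]
Since $\sum_n\delta_n<\infty$, the Borel--Cantelli lemma shows that a.s.\ this bound holds for all large $n$. By \eqref{survive}, $\varrho_1(t)\ge1-1/n$ for $n\ge t$. This proves \eqref{goal} and the theorem.
\end{proof}

The factor $\tau^{-1/2}$ in \eqref{costbound} is the order of the cost for $B=\mathrm{Id}$, and it does not affect the convergence of the integral in \eqref{H2}. Theorems \ref{main} and \ref{sharp} therefore combine into the following statement.

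\begin{corollary}
Let $\alpha\in(0,1)$, and let $\Phi\colon(0,1]\to[e,\infty)$ be nonincreasing. The following are equivalent:
\begin{enumerate}
\item $\int_0^1\log\log\Phi(\tau)\,d\tau<\infty$;
\item for every system satisfying \eqref{H1} and \eqref{costbound}, $R_t$ maps $\mathcal B_b(H)$ into $C_b^\infty(H)$ for all $t>0$;
\item for every system satisfying \eqref{H1} and \eqref{costbound}, $R_t$ is strong Feller for some $t>0$.
\end{enumerate}
\end{corollary}

\begin{rem}
The corollary identifies the bounds on the cost which guarantee smoothing. It does not say that \eqref{H2} is necessary for an individual system. For instance, the diagonal system with $\lambda_n=n$ and $\sigma_n=\exp(-n/\log(n+1))$ has $\log\log\cC(\tau)\ge c/\tau$ for small $\tau$, and yet it is smoothing by Theorem \ref{diag}. We do not know whether the logarithmic factor in Theorem \ref{analytic} can be removed.
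\end{rem}

\begin{thebibliography}{99}

\bibitem{BBGO}
{\sc Benabdallah, A., Boyer, F., Gonz\'alez-Burgos, M., \& Olive, G.} (2014). Sharp estimates of the one-dimensional boundary control cost for parabolic systems and application to the $N$-dimensional boundary null controllability in cylindrical domains. \emph{SIAM J. Control Optim., 52}, 2970--3001.

\bibitem{Bondi}
{\sc Bondi, A.} (2021). Smoothing effect and derivative formulas for Ornstein--Uhlenbeck processes driven by subordinated cylindrical Brownian noises. \emph{arXiv preprint}, January 2021.

\bibitem{CDL}
{\sc Cohen, A., Davenport, M. A., \& Leviatan, D.} (2013). On the stability and accuracy of least squares approximations. \emph{Found. Comput. Math., 13}, 819--834.

\bibitem{DZ}
{\sc Da Prato, G., \& Zabczyk, J.} (2014). \emph{Stochastic equations in infinite dimensions} (2nd ed.). Cambridge University Press.

\bibitem{Domar}
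{\sc Domar, Y.} (1957). On the existence of a largest subharmonic minorant of a given function. \emph{Ark. Mat., 3}, 429--440.

\bibitem{FZ}
{\sc Fern\'andez-Cara, E., \& Zuazua, E.} (2000). The cost of approximate controllability for heat equations: the linear case. \emph{Adv. Differential Equations, 5}, 465--514.

\bibitem{GP}
{\sc Goldys, B., \& Peszat, S.} (2026). Differentiability of transition semigroup of generalized Ornstein--Uhlenbeck process: a probabilistic approach. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}

\bibitem{HR}
{\sc Hausenblas, E., \& Razafimandimby, P. A.} (2012). Controllability and qualitative properties of the solutions to SPDEs driven by boundary L\'evy noise. \emph{arXiv:1207.2603}.

\bibitem{LR}
{\sc Lebeau, G., \& Robbiano, L.} (1995). Contr\^ole exact de l'\'equation de la chaleur. \emph{Comm. Partial Differential Equations, 20}, 335--356.

\bibitem{Lev}
{\sc Levinson, N.} (1940). \emph{Gap and density theorems}. American Mathematical Society.

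\bibitem{LX}
{\sc Liu, Z., \& Xiang, S.} (2026). A note on the strong Feller property via the moment method. \emph{arXiv:2605.26439}.

\bibitem{Masuda}
{\sc Masuda, H.} (2009). Joint estimation of discretely observed stable L\'evy processes with symmetric L\'evy density. \emph{J. Japan Statist. Soc., 39}, 49--75.

\bibitem{Miller}
{\sc Miller, L.} (2004). Geometric bounds on the growth rate of null-controllability cost for the heat equation in small time. \emph{J. Differential Equations, 204}, 202--226.

\bibitem{Pisier}
{\sc Pisier, G.} (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique, Expos\'e V.

\bibitem{PZ09}
{\sc Priola, E., \& Zabczyk, J.} (2009). Densities for Ornstein--Uhlenbeck processes with jumps. \emph{Bull. Lond. Math. Soc., 41}, 41--50.

\bibitem{PZ}
{\sc Priola, E., \& Zabczyk, J.} (2011). Structural properties of semilinear SPDEs driven by cylindrical stable processes. \emph{Probab. Theory Related Fields, 149}, 97--137.

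\bibitem{Riedle}
{\sc Riedle, M.} (2018). Stable cylindrical L\'evy processes and the stochastic Cauchy problem. \emph{arXiv:1805.00278}.

\bibitem{RW}
{\sc R\"ockner, M., \& Wang, F.-Y.} (2003). Harnack and functional inequalities for generalized Mehler semigroups. \emph{J. Funct. Anal., 203}, 237--261.

\bibitem{Tref}
{\sc Trefethen, L. N.} (2013). \emph{Approximation theory and approximation practice}. SIAM.

\bibitem{WW13}
{\sc Wang, F.-Y., \& Wang, J.} (2011). Coupling and strong Feller for jump processes on Banach spaces. \emph{arXiv:1111.3795}.

\bibitem{WW}
{\sc Wang, F.-Y., \& Wang, J.} (2012). Harnack inequalities for stochastic equations driven by L\'evy noise. \emph{arXiv:1212.0405}.

\bibitem{Z}
{\sc Zhang, X.} (2013). Derivative formulas and gradient estimates for SDEs driven by $\alpha$-stable processes. \emph{Stochastic Process. Appl., 123}, 1213--1228.

\end{thebibliography}
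\end{document}
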